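# The optimal number of verifier calls for convex decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lavi–Swamy mechanism writes a scaled fractional point x\*/(α(1+ε)) of an n-dimensional packing polytope as a convex combination of integer points, using calls to an integrality gap verifier. Kraft, Fadaei and Bichler used O(n²/ε²) calls. Elbassioni, Mehlhorn and Ramezani used O(n log n/ε²). We show that for every fixed α > 1 and all 0 ≤ ε ≤ 1/2 the optimal number of calls is

$$\Theta\big(n\cdot\min\{\log(1/\varepsilon),\ n\log n\}\big).$$

A deterministic polynomial-time algorithm attains this bound, and the lower bound holds for randomized algorithms with unlimited computation. The same construction shows that properly learning halfspaces on the Boolean cube takes Θ(n² log n) equivalence queries.

## 1. Introduction

### The problem

Let X ⊆ [0,1]ⁿ be a packing polytope: if x ∈ X and 0 ≤ x′ ≤ x, then x′ ∈ X. Let Z = X ∩ {0,1}ⁿ. An *α-verifier* is a map A from nonnegative vectors to Z such that

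$$\alpha\; w\cdot A(w)\ \ge\ \max_{x\in X} w\cdot x\qquad\text{for all } w\ge0 .$$

Given x\* ∈ X, put y = x\*/α. Then

$$w\cdot A(w)\ge w\cdot y\qquad\text{for all } w\ge0. \tag{1}$$

An *ε-decomposition* is an explicit convex combination of points of Z that equals y/(1+ε) exactly. Computing one is the step that gives a truthful-in-expectation α(1+ε)-approximation mechanism in the framework of Lavi and Swamy [LS].

As in [CV, LS, KFB, EMR], a decomposition algorithm receives x\*, α and ε, and learns about X only by calling A. We count these calls. Inputs are rational when we discuss running time.

### Previous results

- Carr and Vempala [CV] and Lavi and Swamy [LS] handle ε = 0 with polynomially many calls, by the ellipsoid method.
- Kraft, Fadaei and Bichler [KFB] use O(n²/ε²) calls.
- Elbassioni, Mehlhorn and Ramezani [EMR] use O(s log s/ε²) calls, where s ≤ n is the support size of x\*. This is the best bound I know of that is stated for this problem.

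General-purpose methods are also relevant. Cutting-plane methods [V, JLSW] solve convex feasibility to relative accuracy ε with O(n log(n/ε)) calls, so I regard that rate as the benchmark to beat. For exact problems with 0/±1 constraints, Dadush, Végh and Zambelli [DVZ] find primal and dual solutions with O(n³ log n) calls. Jiang's randomized algorithm [J] finds an integral minimizer of size n^{O(n)} with O(n² log n) calls.

I know of no previous matching lower bound. The classical Ω(n log(1/ε)) bound for convex optimization [NY] uses cuts with arbitrary real coefficients, whereas a verifier returns 0/1 vectors. The bounds of Klein and Young [KY] concern the width-dependent regime of Dantzig–Wolfe methods. Those of Diakonikolas and Kornowski [DK] concern matrix–vector queries.

### New results

Put f(n,ε) = n·min{log(1/ε), n log n}, with log(1/0) = ∞.

**Theorem 1.** Let n ≥ 2 and 0 ≤ ε ≤ 1/2.

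**(a)** A deterministic polynomial-time algorithm finds an ε-decomposition with at most n+1 points using O(f(n,ε)) calls. The constant is absolute.

**(b)** For every α > 1 there are c, n₀ > 0 such that the following holds for all n ≥ n₀ and all ε. Every randomized algorithm that finds an ε-decomposition with probability at least 2/3 on every instance makes at least c·f(n,ε) calls in expectation on some instance.

Thus the complexity is Θ(n) for fixed ε > 0 and Θ(n² log n) for ε = 0.

The aim of [KFB] and [EMR] was a simple algorithm. Their bounds can also be improved without any convex programming.

**Theorem 2.** For 0 < ε ≤ 1/2, an elementary algorithm finds an ε-decomposition with O(n/ε²) calls and O(n²/ε²) arithmetic operations.

In both upper bounds, n can be replaced by the support size of x\*.

Finally, Maass and Turán [MT] showed that the number of equivalence queries needed to learn a halfspace on the Boolean cube, with halfspaces as hypotheses, lies between Ω(n²) and O(n² log n). To my knowledge this gap has remained open.

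**Theorem 3.** That number is Θ(n² log n), even for randomized learners.

With arbitrary hypotheses, O(n²) queries suffice by the halving algorithm. So requiring halfspaces as hypotheses costs a logarithmic factor.

The main new work is the lower bound (Sections 5–7) and the removal of log n from the upper bounds (Sections 3 and 8). Section 4 is a deterministic adaptation of Jiang's method.

## 2. Preliminaries

For the upper bounds we delete the coordinates with yᵢ = 0, which preserves (1). The case of at most one remaining coordinate is trivial, so assume y > 0 and n ≥ 2.

A *cover* is a list of points z_t ∈ Z with weights λ_t ≥ 0 such that Σλ_t z_t ≥ y. Its *cost* is Σλ_t.

**Lemma 4** ([LS, KFB, EMR]). A cover of cost at most 1+ε can be turned into an ε-decomposition without further calls.

*Proof.* Divide the weights by 1+ε and put the missing weight on the origin. For each coordinate i in turn, move weight from points z with zᵢ = 1 to z − eᵢ ∈ Z until that coordinate is exact. ∎

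At most one point is split per coordinate, so this takes O(n(T+n)) operations for a list of T points. Carathéodory's reduction then leaves at most n+1 points, in polynomial time.

For a polytope K, let V(K) be the largest volume of an ellipsoid in K, measured in the affine hull of K. A *center* of K is the center of an inscribed ellipsoid of volume at least V(K)/1.01. A center of an explicitly given rational polytope can be computed in polynomial time [KT].

The next lemma is the basis of the inscribed ellipsoid method of Tarasov, Khachiyan and Erlikh [TKE]. We prove it with a weaker constant.

**Lemma 5.** Let K be full-dimensional. Let H be a closed halfspace whose interior does not contain a given center of K. Then every ellipsoid in K∩H has volume at most 0.91·V(K).

*Proof.* Apply an affine map so that the ellipsoid defining the center is the unit ball 𝔹. Normalize vol 𝔹 = 1, so that 1 ≤ V(K) ≤ 1.01.

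Let c + P𝔹 ⊆ K∩H, where P is symmetric positive definite with least eigenvalue λ. The origin is not interior to this ellipsoid, so ‖P⁻¹c‖ ≥ 1.

Suppose λ ≤ 1/2. By convexity, K contains c/2 + ½(I+P)𝔹. Hence

$$1.01^2\ge\det\Big(\frac{I+P}{2}\Big)^2\ge\frac{(1+\lambda)^2}{4\lambda}\det P\ge\frac98\det P .$$

Suppose λ ≥ 1/2. For any vector u put t = c·u/2 and h = max_{x∈K} u·x − t. Then h+t ≥ ‖u‖ and h−t ≥ ‖Pu‖. So h ≥ 0 and

$$h^2\ge t^2+\|u\|\,\|Pu\|\ge u^{\mathsf T}(P+cc^{\mathsf T}/4)\,u .$$

Therefore K contains c/2 + (P+ccᵀ/4)^{1/2}𝔹. Since cᵀP⁻¹c ≥ λ‖P⁻¹c‖² ≥ 1/2, we get

$$1.01^2\ge(1+c^{\mathsf T}P^{-1}c/4)\det P\ge\frac98\det P .$$

In both cases det P < 0.91. ∎

## 3. O(n log(1/ε)) calls suffice

Let ε > 0 and δ = ε/3. Let Δ be the probability simplex in ℝⁿ. We first build an oracle whose answers have average entry O(1/δ). This is what removes the log n from the cutting-plane bound.

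### Reducing the average entry

Maintain residuals rᵢ ∈ [0,1], initially 1, and the set U = {i : rᵢ > 0}. Also maintain a weighted list of points, the *reserve*, initially empty. A *request* p ∈ Δ is served as follows.

1. Call z = A(w), where wᵢ = pᵢ/yᵢ for i ∈ U and wᵢ = 0 otherwise.
2. If Σ_{i∈U} zᵢ/yᵢ > n/δ, let λ = min{rᵢyᵢ : i ∈ U, zᵢ = 1}. Add z to the reserve with weight λ. Subtract λzᵢ/yᵢ from rᵢ for each i ∈ U, update U, and return to step 1.
3. Otherwise return the vector a with aᵢ = zᵢ/yᵢ for i ∈ U and aᵢ = 1 for i ∉ U.

Each update in step 2 removes an index from U, so there are at most n such updates over all requests. Each lowers Σrᵢ by at least λn/δ, so the reserve has total weight at most δ. For i ∉ U, the reserve contributes at least yᵢ to coordinate i.

By (1) and the test in step 2, every returned vector satisfies

$$a\ge0,\qquad p\cdot a\ge1,\qquad \sum_i a_i\le 2n/\delta. \tag{2}$$

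### The algorithm

Start with K₀ = Δ. In round t, request a center of K_{t−1} and obtain a_t, coming from a point z_t ∈ Z. Test by linear programming whether some convex combination Σ_{j≤t} μ_j a_j has all coordinates at least 1−δ. If so, stop. Otherwise set K_t = K_{t−1} ∩ {p : p·a_t ≤ 1}.

On stopping, take the reserve together with the points z_j with weights μ_j/(1−δ). A coordinate still in U has always been in U, so the points z_j cover it. The reserve covers the other coordinates. The cost is at most δ + 1/(1−δ) ≤ 1+ε, so Lemma 4 applies.

### The number of rounds

Suppose the test fails in round t. By the minimax theorem, some p\* ∈ Δ satisfies p\*·a_j < 1−δ for all j ≤ t.

Let D be the ball of radius 1/n about the barycenter of Δ, inside the affine hull of Δ. Its points have coordinates in [0, 2/n]. So D ⊆ Δ, and (2) gives q·a_j ≤ 4/δ for all q ∈ D. With η = δ²/4, it follows that

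$$(1-\eta)p^*+\eta D\subseteq K_t .$$

Thus K_t contains a ball of radius η/n. The largest ellipsoid in Δ is its inscribed ball, of radius 1/√(n(n−1)) ≤ 2/n. Lemma 5 now gives

$$0.91^t\ge(\delta^2/8)^{n-1}.$$

The total number of calls is therefore at most n + 1 + 11n ln(8/δ²) = O(n log(1/ε)). Every cut has coefficients in {0, 1, 1/y₁, …, 1/yₙ}, so the running time is polynomial.

## 4. O(n² log n) calls suffice for ε = 0

We find a cover of cost 1. Together with Section 3 and Lemma 4, this proves Theorem 1(a). The potential below, a volume divided by a lattice determinant, follows Jiang [J].

Put d = n+1 and M = n!. Keep a list of the points returned so far, together with the origin. A *witness* is an integer vector g = (w,b) ∈ [0,M]^d such that w·y > b and w·z ≤ b for every listed z. The set of witnesses only shrinks as the list grows.

Suppose no convex combination of listed points dominates y. By Farkas' lemma, the pointed cone {(w,b) : w ≥ 0, w·z ≤ b for all listed z} has an extreme ray on which w·y > b. This ray is generated by a vector of n×n minors of a 0/±1 matrix, and that vector is a witness. So it suffices to eliminate all witnesses and then solve a linear program.

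The *width* of a polytope K along v is max_K v·g − min_K v·g. The *lattice width* of K is its least positive width along an integer vector. We use two standard polynomial-time procedures.

- **(F1)** Given a rational polytope in ℝ^d of positive dimension, find an integer vector along which its width is positive and at most Γ = 2^{O(d)} times its lattice width. This is ellipsoidal rounding followed by LLL reduction [GLS].
- **(F2)** Given a rational a ∈ ℝ^{d+1} and an integer L ≥ 2, find at most d+1 integer vectors aᵢ of bit size poly(d, log L) whose span contains a, such that every integer vector of ℓ₁-norm less than L that is orthogonal to a is orthogonal to all aᵢ. This is the Frank–Tardos decomposition [FT].

### The algorithm

Maintain a polytope K containing all witnesses, initially [0,M]^d. Repeat the following, stopping if K becomes empty.

1. If dim K ≥ 1, compute v by (F1). If the width along v is less than 1, then v·g takes at most one integer value β on K. If it takes none, stop. Otherwise apply (F2) to (v,−β) with L = dM+2, add the equations aᵢ·(g,1) = 0 to K, and restart step 1. These equations hold for all witnesses and imply v·g = β, so the dimension drops.

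2. Now K is a point or has lattice width at least 1/Γ. Let q = (w,b) be that point or a center of K. If w·y ≤ b, put c = (y,−1). Otherwise add z = A(w) to the list and put c = (−z,1). In both cases, using (1) in the second, every remaining witness g satisfies c·g ≥ 0 ≥ c·q and c·g > c·q. If c is constant on K, no witness remains, and we stop. Otherwise add the constraint c·g ≥ 0 to K.

All constraints have polynomial bit size, and step 1 lowers the dimension at most d times. It remains to count the executions of step 2.

### Analysis

Let Λ(K) be the lattice of integer vectors parallel to the affine hull of K. Put Φ(K) = V(K)/det Λ(K), with Φ = 1 for a point.

**Claim.** Let K have dimension k and lattice width at least 1/Γ. If K′ ⊆ K is a rational polytope of dimension k−j with j ≥ 1, then Φ(K′) ≤ (2k²)^k Γ^j Φ(K).

*Proof.* The ratio Φ does not depend on the inner product. Choose the inner product for which the largest ellipsoid in K is a unit ball. By John's theorem, K lies in a ball of radius k. Hence V(K′) ≤ (2k)^{k−j}, while V(K) ≥ k^{−k/2}.

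The bound on the lattice width implies that every nonzero vector of the dual lattice Λ(K)\* has length at least 1/(2kΓ). The dual vectors orthogonal to Λ(K′) form a lattice of rank j and determinant det Λ(K′)/det Λ(K). By Minkowski's theorem, this determinant is at least (2kΓ√j)^{−j}. Combining these three bounds proves the claim. ∎

Let K₁ ⊇ … ⊇ K_T be the polytopes of positive dimension on which step 2 is executed, so K₁ = [0,M]^d. Let K_{T+1} be any rational point of K_T.

When consecutive polytopes have the same dimension, Lemma 5 shows that Φ is multiplied by at most 0.91. There are at most d other transitions, and their dimension drops sum to d. Therefore

$$1=\Phi(K_{T+1})\le M^d\cdot0.91^{\,T-d}\cdot(2d^2)^{d^2}\,\Gamma^d .$$

So T = O(n² log n). The algorithm makes at most T+1 calls, which proves Theorem 1(a). ∎

## 5. A hard system of inequalities with small coefficients

A *game* in dimension N consists of a hidden set S ⊆ {−3,…,3}^N and a deterministic oracle. On a query v ∈ ℝ^N, the oracle either returns some s ∈ S with s·v ≤ 0 or says WIN. The game is *feasible* if some u satisfies s·u > 0 for all s ∈ S.

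**Proposition 6.** For every sufficiently large m there is a distribution on feasible games of dimension N = 48m+1, and a number Q = Ω(N² log N), such that every randomized player obtains WIN within Q queries with probability at most 1/25.

The idea is as follows. The game has m levels. At each level the player must make one of more than m candidate variables large, and only one candidate is correct. Before learning whether a candidate is correct, the player must complete a binary search of length Ω(log m) for a hidden slope.

The slopes, and the ratios between the scales of consecutive levels, are polynomial in m. We must express them with bounded coefficients and only O(m) variables. The next lemma does this.

### 5.1 Multiplication with coefficients 0 and ±1

We use a sparse parity-check graph of large girth, as in Gallager's codes [G], but over the reals. The lemma plays the role that the large-weight constructions play in the work of Håstad [H] and Alon and Vu [AV].

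**Lemma 7.** Let k ≥ 2, p ≥ 2^{20k} and R = 4^k. There are vectors χ₁,…,χ_p ∈ {0,1}^{2p} with the following property. For every coordinate e and every integer 0 ≤ a ≤ R there is ρ_{e,a} ∈ {0,±1}^{2p} such that

$$a\mathbf 1_e-\rho_{e,a}=\sum_{q=1}^p\kappa_q\chi_q\qquad\text{with all }|\kappa_q|\le R .$$

*Proof.* Build a bipartite graph with p check nodes by adding 2p variable nodes one at a time. Join each new variable to three checks that have current degree less than 12 and pairwise distance greater than 8k.

Such checks exist. There are fewer than 6p edges, so more than p/2 checks have degree less than 12. At most 25^{4k} checks lie within distance 8k of a given check, and 2·25^{4k} ≤ p/2. So the three checks can be chosen greedily.

The final graph has no cycle of length at most 8k+2. Let χ_q be the indicator vector of the neighbors of check q.

The nodes within distance 4k of e induce a tree. Root it at e. Every variable of depth less than 4k has at least two children.

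Start with the vector a**1**_e. Suppose that, for some t < 2k, the current vector is supported on depth 2t and has integer entries of absolute value at most R/2^t. For each variable at that depth, write its entry as κ+κ′, where κ and κ′ are integers of absolute value at most R/2^{t+1}. Subtract κχ_q + κ′χ_{q′}, where q and q′ are two of its children.

Because the neighborhood is a tree, the result is supported on depth 2t+2 and has entries of absolute value at most R/2^{t+1}. After 2k rounds the entries lie in {0,±1}, and each check has been used at most once. ∎

### 5.2 Variables and public inequalities

Put p = 16m, k = ⌊(log₂ p)/20⌋ and R = 4^k. Take m large enough that k ≥ 10. Then R ≤ p < R^{11}.

The variables of the game are the 2p variables of Lemma 7 and further variables η₀,…,η_p. Thus N = 3p+1 = 48m+1. For a variable v_e of Lemma 7, write ⟨a v_e⟩ for the linear form ρ_{e,a}·v.

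The equations χ_q·v = 0 define a subspace of ℝ^{2p} of dimension at least p. So there are p coordinates whose values can be prescribed arbitrarily within this subspace. Name these 16m coordinates

$$x_i,\ x_i'\quad(1\le i\le 2m),\qquad g_{j,t}\quad(1\le j\le m,\ 0\le t\le 11).$$

Write E = η_p, h_j = g_{j,0} and H_j = g_{j,11}.

We describe each s ∈ S by its inequality s·v > 0. The *public* inequalities are:

- η_t > Σ_{t′<t} η_{t′} for 0 ≤ t ≤ p;
- η₀ + χ_q·v > 0 and η₀ − χ_q·v > 0 for every q;
- h_j > E for every j;
- g_{j,t+1} > ⟨R g_{j,t}⟩ + E for every j and every t < 11.

If v satisfies them, then E > 2^{p−1}η₀ ≥ pRη₀ > 0. Lemma 7 then gives

$$|\langle a v_e\rangle-a v_e|<E<h_j . \tag{3}$$

Consequently g_{j,t+1} > R g_{j,t}, and so

$$H_j>16m\,h_j>0 . \tag{4}$$

### 5.3 Hidden inequalities

For a bit string σ of length t, where 1 ≤ t ≤ k, define

$$l_\sigma=\sum_{a=1}^t2\sigma_a3^{k-a},\qquad r_\sigma=l_\sigma+3^{k-t}.$$

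The intervals [l_σ, r_σ] ⊆ [0,R] are those of the Cantor construction. They are nested along prefixes, and l_{σ1} − r_{σ0} ≥ 1 whenever σ has length less than k.

Choose a uniformly random sequence i₁,…,i_m of distinct indices in {1,…,2m}. Independently, choose independent uniform strings θ_{j,i} ∈ {0,1}^k for all j and i. Put A_j = {1,…,2m} ∖ {i₁,…,i_{j−1}}. The inequalities of *level j* are:

**(a)** Σ_{i∈A_j} xᵢ > H_j.

**(b)** For each i ∈ A_j and each nonempty prefix σ of θ_{j,i}, the two inequalities

$$\langle l_\sigma x_i\rangle-h_j<x_i'<\langle r_\sigma x_i\rangle+h_j .$$

**(c)** For each i ∈ A_j ∖ {i_j}, the inequality xᵢ < h_j.

The set S consists of the public inequalities and those of all m levels. All coefficients lie in {−3,…,3}.

**Feasibility.** Set η_t = 2^t, and set xᵢ = xᵢ′ = 0 for i ∉ {i₁,…,i_m}. Then, for j = m, m−1, …, 1:

- choose h_j larger than E and larger than R·x_{i_{j′}} for all j′ > j;
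- set g_{j,t+1} = R g_{j,t} + 2E for t < 11;
- set x_{i_j} = 2H_j and x′_{i_j} = l_θ x_{i_j}, where θ = θ_{j,i_j}.

Extend these values so that all χ_q·v = 0. Then ⟨a v_e⟩ = a v_e exactly, and the public inequalities and (a) hold. For i = i_j, (b) holds because the intervals are nested. For every other i ∈ A_j we have 0 ≤ xᵢ′ ≤ R xᵢ < h_j, which gives (b) and (c).

### 5.4 The oracle

On a query v, the oracle checks inequalities in the following order and returns the first one that fails.

It first checks the public inequalities. Then, for j = 1,…,m, it does the following.

1. Check (a).
2. Let i be the least index in A_j that maximizes xᵢ.
3. Read the bits of θ_{j,i} one at a time. After each bit, check (b) for the prefix read so far.
4. *Test* whether i = i_j. If not, check (c) for this i.

If nothing fails, it says WIN.

Whenever step 2 is reached, (a) and (4) give xᵢ > 8h_j. This has two consequences.

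First, (c) fails if it is checked. So the oracle passes level j only after a test has identified i_j.

Second, v cannot satisfy the inequalities (b) for both σ0 and σ1. If it did, (3) would give

$$l_{\sigma1}x_i-2h_j<x_i'<r_{\sigma0}x_i+2h_j ,$$

and hence xᵢ < 4h_j.

### 5.5 Proof of Proposition 6

Fix the player's coins. The oracle accesses the hidden data only by reading bits and making tests. The outcomes of these accesses determine the whole interaction.

Condition on all outcomes so far. The unread bits are still independent and uniform. If i₁,…,i_{j−1} have been identified and i_j has not, then i_j is uniform on the indices of A_j not yet tested at level j.

By the second consequence above, each time a bit is read for the first time, the current query ends with conditional probability at least 1/2. So a query reads at most 2 new bits in expectation, and Q queries read at most 2Q.

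Call level j *lucky* if i_j is identified among the first ⌊m/200⌋ distinct indices tested at that level. Since |A_j| > m, each of these tests succeeds with conditional probability at most 2/m. So a level is lucky with probability at most 1/100. By Markov's inequality, the probability that at least m/2 levels are lucky is at most 1/50.

If fewer than m/2 levels are lucky, WIN requires tests of at least (m/2)(m/200) distinct pairs (j,i). Before a pair is tested, all k bits of θ_{j,i} have been read. So at least km²/400 distinct bits must be read.

Take Q = ⌊km²/40000⌋ = Ω(N² log N). By Markov's inequality, that many bits are read within Q queries with probability at most 1/50. The probability of WIN is therefore at most 1/25. ∎

## 6. Proof of Theorem 1(b)

Fix α > 1. We identify 0/1 vectors with sets.

Each instance below is given by a family Z that is closed under subsets and contains all singletons, and by a point x\* = αy ∈ [0,1)ⁿ. We put

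$$X=\operatorname{conv}\big(Z\cup\{x:0\le x\le x^*\}\big).$$

This is a full-dimensional packing polytope. Its integer points are exactly Z, because 0/1 vectors are extreme points of the cube. A map A into Z is an α-verifier for X provided that, for all w ≥ 0,

$$w\cdot A(w)\ge w\cdot y\qquad\text{and}\qquad \alpha\,w\cdot A(w)\ge\max_{z\in Z}w\cdot z. \tag{5}$$

In both constructions, x\* is also an optimal solution of the relaxation for the all-ones objective, as the mechanism requires.

### 6.1 From games to verifiers

**Lemma 8.** Let N = 48m+1 be sufficiently large in terms of α. If n ≥ 14N⌈α⌉ and ε ≤ N^{−2N}, then Ω(nN log N) calls are needed in expectation.

*Proof.*

**The instance.** Form B = ⌊n/(14N)⌋ ≥ α disjoint blocks of 14N coordinates. Put yᵢ = 1/(2B) on the blocks and yᵢ = 0 on the leftover coordinates. Then x\* has entries at most 1/2.

Each block consists of groups G_e⁺ and G_e⁻ of six coordinates each, for e = 1,…,N, and of 2N *tag* coordinates. Fix a public partition of the tag coordinates into two halves.

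Independently for each block b, draw a game S_b from Proposition 6. Independently of the games, also draw for each block a *secret* partition of its tag coordinates into two halves, uniformly among those different from the public one.

The family Z consists of three kinds of sets.

- *Small sets:* all subsets of a single block of size less than 7N, and all singletons.
- *Ordinary sets of block b:* for some s ∈ S_b, take 3−s_e elements of each G_e⁺, take 3+s_e elements of each G_e⁻, and add a public half of the tag coordinates.
- *Special sets of block b:* take three elements of each group, and add a secret half of the tag coordinates.

Ordinary and special sets have size exactly 7N. So Z is closed under subsets.

**The verifier.** All ties are broken by a fixed rule. Given w ≥ 0, choose a block b of largest total weight W. Query game b at the vector v with v_e = w(G_e⁺) − w(G_e⁻).

If the answer is s, let z be the heaviest ordinary set of block b for this s. The heaviest t elements of a group carry at least t/6 of its weight, and the heavier tag half carries at least half of the tag weight. Hence

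$$w\cdot z\ \ge\ W/2-s\cdot v/6\ \ge\ W/2\ \ge\ w\cdot y .$$

If the answer is WIN, let z be the heaviest special set of block b. Again w·z ≥ W/2 ≥ w·y.

Return the heavier of z and the heaviest small set. The heaviest small set has weight at least (1 − 1/(7N)) times the maximum over Z. So (5) holds once N is large in terms of α.

**Every ε-decomposition uses special sets from at least B/2 blocks.** The mean size of a set in the decomposition is Σyᵢ/(1+ε) = 7N/(1+ε). So the small sets have total weight at most 7Nε.

Suppose the decomposition uses no special set of block b. Since the game is feasible, the system {s·u ≥ 1 for all s ∈ S_b} has a solution. By Cramer's rule it has one with all |u_e| ≤ (3N)^N. Using the groups of block b, define the linear functional

$$\varphi(z)=\frac12\sum_e u_e\Big(\sum_{i\in G_e^-}z_i-\sum_{i\in G_e^+}z_i\Big).$$

Then φ(y) = 0. On ordinary sets of block b we have φ = s·u ≥ 1. On every set we have φ ≥ −D, where D = (3N)^{N+1}.

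Let F_b be the total weight of the ordinary sets of block b, and let μ_b be the total weight of its nonempty small sets. Applying φ to the decomposition gives F_b ≤ Dμ_b. Any single coordinate of the block gives

$$F_b+\mu_b\ge\frac1{2B(1+\varepsilon)}\ge\frac1{3B}.$$

Hence μ_b ≥ 1/(3B(D+1)).

If this held for more than B/2 blocks, we would have 7Nε > 1/(6(D+1)). For large N this contradicts ε ≤ N^{−2N}.

**Counting calls.** Run the algorithm on the random instance, and let q_b be the number of calls routed to game b. Let 𝓔_b be the event that the output is a valid ε-decomposition that uses a special set of block b. If 𝓔_b occurs, then so does one of the following events.

1. *We have q_b > Q.* This has probability at most 𝔼[q_b]/Q.

2. *Game b says WIN within its first Q queries.* A player of game b can simulate the algorithm and all other blocks. So this has probability at most 1/25, by Proposition 6.

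3. *Game b never says WIN, yet 𝓔_b occurs.* Fix all randomness except the secret partition of block b. A run with no WIN in block b does not depend on this partition. In its output, consider the first set of size 7N in block b whose tag part is not a public half. For 𝓔_b to occur, this set must exist and its tag part must be a secret half. This has probability at most $2/\big(\binom{2N}{N}-2\big)\le 1/100$.

The algorithm succeeds with probability at least 2/3, so Σ_b Pr[𝓔_b] ≥ B/3. If T is the expected number of calls, then

$$B/3\le T/Q+B/20 .$$

Thus T ≥ BQ/4 = Ω(nN log N), and some fixed instance needs this many calls in expectation. ∎

### 6.2 Constant ε

**Lemma 9.** If n is sufficiently large in terms of α and ε ≤ 1/2, then Ω(n) calls are needed in expectation.

*Proof.* Assume n is even; otherwise set one coordinate of y to zero and use the others. Let Z consist of the empty set, the singletons, and the pairs of a uniformly random perfect matching. Put yᵢ = 2/n. The verifier returns a heaviest member of Z, which satisfies (5).

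In an ε-decomposition the mean set size is at least 4/3, so the pairs have total weight at least 1/3. Each pair has weight at most 2/n. So at least n/6 pairs of the matching appear. Any fixed output is therefore valid with probability at most (2/n)^{n/6}.

Fix the algorithm's coins. Each call has at most n² possible answers, so runs with at most n/24 calls produce at most n^{n/12} different outputs. The probability of succeeding within n/24 calls is thus at most (4/n)^{n/12} = o(1). ∎

### 6.3 Conclusion

Let N₀ = 48m₀+1 be the threshold, depending on α, from which Lemma 8 applies. Take n₀ ≥ 14N₀⌈α⌉ large enough for Lemma 9, and let n ≥ n₀.

If ε > N₀^{−2N₀}, then f(n,ε) = O_α(n), and Lemma 9 suffices.

Otherwise take the largest N = 48m+1 that satisfies both inequalities in Lemma 8. Since N+48 violates one of them, either N = Ω_α(n) or N log N = Ω(log(1/ε)). In both cases nN log N = Ω_α(f(n,ε)). This proves Theorem 1(b). ∎

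## 7. Proof of Theorem 3

In an equivalence query, the learner proposes a halfspace on {±1}ⁿ. Unless it equals the target, the learner receives a point on which the two differ. The learner must eventually propose the target. The upper bound O(n² log n) is in [MT].

For the lower bound, take the largest N = 48m+1 with 6N ≤ n. Draw a game from Proposition 6 and fix a solution u. Form N disjoint groups G_e of six coordinates. The target labels σ ∈ {±1}ⁿ positive exactly when

$$\sum_e u_e\sum_{i\in G_e}\sigma_i>0 .$$

Given a hypothesis "w·σ > b", the teacher queries the game at v_e = Σ_{i∈G_e} wᵢ. If the answer is WIN, the teacher gives any correct response.

Suppose the answer is s. In each group G_e, set σᵢ = 1 on the 3+s_e coordinates with the smallest wᵢ, and set σᵢ = −1 on the others. Outside the groups, choose σᵢ so that wᵢσᵢ ≤ 0.

The group sums of σ are 2s_e, so the target labels σ positive and −σ negative. On the other hand,

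$$w\cdot\sigma\le s\cdot v/3\le0\le w\cdot(-\sigma).$$

So the hypothesis is wrong on σ or on −σ, and the teacher returns that point.

The learner therefore cannot finish before the game says WIN. By Proposition 6, with probability at least 24/25 it needs more than Q = Ω(n² log n) queries. ∎

## 8. Proof of Theorem 2

We replace the exponential weights used in [EMR] by a reciprocal barrier, in the style of Batson, Spielman and Srivastava [BSS].

Put δ = ε/5 ≤ 1/10. Start with sᵢ = 1 for all i and L = 0. Let U = {i : sᵢ < 2/δ}. While L < 1/δ and U is nonempty, do the following.

1. Call z = A(w), where wᵢ = 1/(yᵢsᵢ²) for i ∈ U and wᵢ = 0 otherwise. Put aᵢ = zᵢ/yᵢ.
2. Put λ = δ/(n + 2Σ_{i∈U} aᵢ/sᵢ). Record z with weight λ, and add λ to L.
3. For each i ∈ U, add dᵢ = λ((1+δ)aᵢ − (1−δ)) to sᵢ. Then update U.

**Invariant.** We show that s > 0 and Σᵢ 1/sᵢ ≤ n throughout. Assume this holds before an iteration, and put ξᵢ = dᵢ/sᵢ for i ∈ U. Then

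$$-\delta\le-\lambda n\le\xi_i\le2\lambda a_i/s_i\le\delta .$$

So s stays positive, and

$$\frac{d_i}{1+\xi_i}\ge\lambda(a_i-1). \tag{6}$$

The decrease in Σ 1/sᵢ is

$$\sum_{i\in U}\frac{d_i}{s_i^2(1+\xi_i)}\ \ge\ \lambda\sum_{i\in U}\frac{a_i-1}{s_i^2}\ =\ \lambda\,w\cdot(z-y)\ \ge\ 0 ,$$

by (6) and (1). This proves the invariant.

**Number of calls.** By ln(1+ξ) ≥ ξ/(1+ξ) and (6), each iteration increases Σ ln sᵢ by at least

$$\lambda\sum_{i\in U}\frac{a_i-1}{s_i}\ \ge\ \frac{\delta-\lambda n}{2}-\lambda n .$$

At all times sᵢ ≤ 3/δ and L ≤ 1/δ + δ. So the number T of iterations satisfies

$$T\delta/2\le n\ln(3/\delta)+\tfrac32n(1/\delta+\delta).$$

Hence T = O(n/ε²). Each iteration takes O(n) arithmetic operations.

**Cost.** Let Cᵢ = Σλzᵢ/yᵢ, summed over the recorded points. If i has left U, then 1 + (1+δ)Cᵢ ≥ sᵢ ≥ 2/δ. If i is still in U at the end, then L ≥ 1/δ and

$$0<s_i=1+(1+\delta)C_i-(1-\delta)L .$$

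In both cases Cᵢ ≥ C, where C = (1−2δ)/(δ(1+δ)). Dividing all weights by C gives a cover of cost at most

$$\frac{(1+\delta^2)(1+\delta)}{1-2\delta}\le1+5\delta=1+\varepsilon .$$

Lemma 4 completes the proof. ∎
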